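\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\e{\epsilon}
\def\Ttr{\mathfrak{t}^\lambda}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\wid}{width}

\title[Zamolodchikov periodic quivers: an elementary proof]{An elementary proof of the classification of Zamolodchikov periodic quivers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Galashin and Pylyavskyy showed that a bipartite recurrent quiver has a periodic $T$-system exactly when it comes from a pair of commuting Cartan matrices of finite type. Their argument relies on Stembridge's list of such pairs, on Keller's periodicity theorem, and on a computer check. We give a short uniform proof of their theorem, including the period $2(h+h')$ of the $T$-, $Y$-, and tropical $T$-systems. The only results we quote are the Perron--Frobenius theorem and the spectra of $ADE$ Dynkin diagrams. The main step shows that after $h+h'$ steps, the Newton polytopes of the solutions have width zero in the Perron--Frobenius direction.
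\end{abstract}

\maketitle

\section{Introduction}

\subsection{Recurrent quivers and their three systems}\label{subsec:systems}

Let $Q$ be a \emph{quiver}, that is, a finite directed graph with no loops and no directed $2$-cycles; parallel arrows are allowed. To \emph{mutate} $Q$ at a vertex $v$, one adds an arrow $u\to w$ for every path $u\to v\to w$, reverses the arrows at $v$, and cancels $2$-cycles. We assume that $Q$ is \emph{bipartite}: its vertex set $V$ is split into white vertices ($\e_v=0$) and black vertices ($\e_v=1$), and each arrow has one end of each color. The quiver is \emph{recurrent} if mutating at all vertices of one color, whether white or black, merely reverses every arrow.

Call an arrow \emph{red} if it starts at a white vertex and \emph{blue} otherwise. Forgetting directions, we get a red graph $\Gamma$ and a blue graph $\Delta$ on $V$. The pair $G(Q)=(\Gamma,\Delta)$ is the \emph{bigraph} of $Q$. Let $A$ and $B$ be the adjacency matrices of $\Gamma$ and $\Delta$. They are symmetric, and $A_{uv}B_{uv}=0$ for all $u,v$.

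Operations and inequalities on vectors indexed by $V$ are taken entrywise. For such a vector $f$ and an integer matrix $M$, we write $f^M$ for the vector with entries $\prod_u f_u^{M_{vu}}$, $v\in V$. Thus $(f^B)^A=f^{AB}$. We study the recurrences
\begin{align}
T(t+1)\,T(t-1)&=T(t)^A+T(t)^B,\label{eq:T}\\
Y(t+1)\,Y(t-1)&=\bigl(1+Y(t)\bigr)^A\bigl(1+Y(t)^{-1}\bigr)^{-B},\label{eq:Y}\\
\Ttr(t+1)+\Ttr(t-1)&=\max\bigl(A\Ttr(t),\,B\Ttr(t)\bigr).\label{eq:trop}
\end{align}
Replacing $Y$ by $Y^{-1}$ exchanges $A$ and $B$ in \eqref{eq:Y}, so it does not matter which color is which.

Each recurrence consists of two independent halves, according to the parity of $t+\e_v$. The \emph{$T$-system}, \emph{$Y$-system}, and \emph{tropical $T$-system} of $Q$ are the halves in which $t+\e_v$ is even, with initial values
\[T_v(\e_v)=Y_v(\e_v)=x_v,\qquad \Ttr_v(\e_v)=\lambda_v.\]
Here the $x_v$ are indeterminates and $\lambda\in\R^V$. A system is \emph{periodic} if it is invariant under shifting $t$ by some positive even integer, and $Q$ is \emph{Zamolodchikov periodic} if its $T$-system is periodic.

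\subsection{Earlier proofs}\label{subsec:history}

Zamolodchikov \cite{Z} conjectured periodicity of the $Y$-system when $\Gamma$ is an $ADE$ Dynkin diagram and $\Delta$ has no edges. Fomin and Zelevinsky \cite{FZy} proved this by combining a Laurent property with piecewise-linear dynamics on roots. For tensor products of two Dynkin diagrams, the conjecture was made in \cite{RTV}, proved for two diagrams of type $A$ by Volkov \cite{Vo} and Szenes \cite{Sz}, and proved in general by Keller \cite{K} using categorification.

Galashin and Pylyavskyy \cite{GP} then determined all Zamolodchikov periodic quivers. To prove periodicity, they run through Stembridge's classification \cite{S}. One infinite family is covered by Keller's theorem, one is treated directly, three are reduced to Keller's theorem, and eight exceptional cases are left to a computer. Chin \cite{C1} extended the classification to skew-symmetrizable matrices.

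The work closest to ours follows a second route. Nakanishi \cite{N1} found that for tensor products, the tropical $Y$-system runs for $h$ steps along one factor and for $h'$ steps along the other. Chin \cite[Section~3]{C2} established the corresponding statement for all Zamolodchikov periodic quivers, in the language of maximal green sequences. Such statements yield periodicity through a general theorem saying that periodicity of $c$-vectors implies periodicity of seeds \cite[Theorem~5.1]{IIKKN}; compare \cite[Proposition~2.7]{M}. That theorem is deep: it is derived from categorification in \cite{IIKKN}, and from sign-coherence and Laurent positivity in \cite{N2}. Our proof uses the same pattern of $h$ steps followed by $h'$ steps, but replaces the general theorem by a cancellation in a sum of sines.

\subsection{Preliminaries}

\subsubsection{Spectra of Dynkin diagrams}
The \emph{Coxeter numbers} of the $ADE$ Dynkin diagrams $A_n$, $D_n$, $E_6$, $E_7$, $E_8$ are $n+1$, $2n-2$, $12$, $18$, $30$, respectively. An isolated vertex counts as $A_1$. We use the following classical facts; see \cite[Sections~2.2 and~3.1]{BH} or \cite[Section~1.4]{GHJ}.

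\begin{theorem}\label{thm:spectra}
Let $\Lambda$ be a finite connected loopless graph, possibly with multiple edges, and let $r$ be the largest eigenvalue of its adjacency matrix.
\begin{enumerate}
\item[(a)] The eigenvalue $r$ is simple, and it is the only one with a positive eigenvector.
\item[(b)] We have $r<2$ if and only if $\Lambda$ is an $ADE$ Dynkin diagram. In that case, if $h$ is the Coxeter number of $\Lambda$, then $r=2\cos(\pi/h)$, and every eigenvalue has the form $2\cos(m\pi/h)$ for an integer $0<m<h$.
\end{enumerate}
\end{theorem}

\subsubsection{Three properties of a quiver}
Following \cite{S,GP}, we call $G(Q)$ an \emph{admissible $ADE$ bigraph} if $AB=BA$ and all connected components of $\Gamma$ and of $\Delta$ are $ADE$ Dynkin diagrams. A \emph{strictly subadditive labeling} of $Q$ is a vector $\mu\in\R_{>0}^V$ with $2\mu>A\mu$ and $2\mu>B\mu$. A \emph{fixed point} of $Q$ is a vector $\rho\in\R_{>1}^V$ with $\rho^2=\rho^A+\rho^B$.

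\subsection{The main theorem and the plan of its proof}

\begin{theorem}[Galashin--Pylyavskyy \cite{GP}]\label{thm:main}
For a bipartite recurrent quiver $Q$, the following five conditions are equivalent.
\begin{enumerate}
\item The bigraph $G(Q)$ is an admissible $ADE$ bigraph.
\item There is a strictly subadditive labeling of $Q$.
\item There is a fixed point of $Q$.
\item For every $\lambda\in\R^V$, the tropical $T$-system of $Q$ is periodic.
\item The $T$-system of $Q$ is periodic.
\end{enumerate}
Suppose that they hold and that $Q$ is connected. Then the components of $\Gamma$ have a common Coxeter number $h$, those of $\Delta$ have a common Coxeter number $h'$, and
\[T_v(t+2(h+h'))=T_v(t),\quad Y_v(t+2(h+h'))=Y_v(t),\quad \Ttr_v(t+2(h+h'))=\Ttr_v(t)\]
for all $\lambda$, $v$, and $t$ with $t+\e_v$ even.
\end{theorem}

Each of the five conditions holds for $Q$ if and only if it holds for every component of $Q$. So \emph{we assume from now on that $Q$ is connected}. We prove two cycles of implications:
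\[
(1)\overset{\S\ref{sec:periodic}}{\Longrightarrow}(5)\overset{\S\ref{sec:tropical}}{\Longrightarrow}(4)\overset{\S\ref{sec:tropical}}{\Longrightarrow}(1),
\qquad
(1)\overset{\S\ref{sec:fixed}}{\Longrightarrow}(3)\overset{\S\ref{sec:fixed}}{\Longrightarrow}(2)\overset{\S\ref{sec:fixed}}{\Longrightarrow}(1).
\]

The substantial one is (1)$\Longrightarrow$(5). In Section~\ref{sec:eigenvector} we find a positive common eigenvector $\nu$ of $A$ and $B$. In Section~\ref{sec:laurent} we combine \eqref{eq:T} and \eqref{eq:Y} into one system whose solutions are Laurent polynomials. In Section~\ref{sec:periodic} we weight the variables by $\nu$, so that the highest and the lowest weights in these polynomials are governed by a single scalar recurrence. After $h+h'$ steps the highest weight equals the lowest. Each polynomial then equals its leading term, and linear algebra identifies that term.

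The idea of determining a Laurent polynomial from its extreme degrees comes from \cite[Section~6]{GP}. There it is applied in every coordinate direction, which requires knowing $|V|$ complicated tropical orbits. Here one explicit orbit is enough.

\section{Mutations, commuting matrices, and the common eigenvector}\label{sec:eigenvector}

The two lemmas below are known (see \cite[Sections~2 and~5]{GP} and \cite[Section~4]{S}), and their proofs are short.

\begin{lemma}\label{lem:commute}
A bipartite quiver is recurrent if and only if $AB=BA$.
\end{lemma}
\begin{proof}
Let $u,w$ be white. A directed path of length two from $u$ to $w$ is a red edge followed by a blue one. So mutating at all black vertices, besides reversing the old arrows, creates $(AB)_{uw}$ arrows $u\to w$ and $(AB)_{wu}=(BA)_{uw}$ arrows $w\to u$. These cancel exactly when the two numbers agree. Mutating at the white vertices gives the same condition for black $u,w$. If $u,w$ have different colors, both numbers are zero.
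\end{proof}

\begin{lemma}\label{lem:nu}
If $Q$ is recurrent, there are $\nu\in\R_{>0}^V$ and $\alpha,\beta\geq0$ with $A\nu=\alpha\nu$ and $B\nu=\beta\nu$. Condition \textup{(1)} holds if and only if $\alpha<2$ and $\beta<2$. In that case the common Coxeter numbers $h,h'$ exist, and $\alpha=2\cos(\pi/h)$, $\beta=2\cos(\pi/h')$.
\end{lemma}
\begin{proof}
By Theorem~\ref{thm:spectra}(a), the top eigenspace of $A+B$ is a line spanned by a positive vector $\nu$. Both $A$ and $B$ commute with $A+B$, so they preserve this line. Restricting $\nu$ to a component of $\Gamma$, we see that the largest eigenvalue of that component is $\alpha$. Likewise, it is $\beta$ for each component of $\Delta$. Now apply Theorem~\ref{thm:spectra}(b).
\end{proof}

\section{A $T$-system with coefficients}\label{sec:laurent}

In this section and the next we assume condition (1); in particular, the entries of $A$ and $B$ are $0$ or $1$. We treat both halves of each recurrence at once, so no parity restriction is imposed.

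Let $R$ be the ring of Laurent polynomials over $\Q$ in $4|V|$ variables, arranged in four vectors $X(0),X(1),p(0),p(1)$. By a \emph{monomial} we mean a Laurent monomial with coefficient $1$. Define $X(t)$, $p(t)$, and $Y(t)$ for all $t\geq0$ by
\begin{equation}\label{eq:X}
\begin{gathered}
X(t+1)X(t-1)=p(t)X(t)^A+X(t)^B,\\
p(t+1)p(t-1)=p(t)^B,\qquad Y(t)=p(t)X(t)^{A-B}.
\end{gathered}
\end{equation}
The entries of $p(t)$ are monomials. All the other entries are subtraction-free rational functions, so they can be evaluated at any positive initial values. Since the recurrences do not depend on $t$, an identity among these functions remains true when all times are shifted forward by the same amount.

This system contains both \eqref{eq:T} and \eqref{eq:Y}. Setting $p(0)=p(1)=1$ turns $X$ into the general solution of \eqref{eq:T}. Next, we have
\begin{equation}\label{eq:two}
X(t+1)X(t-1)=X(t)^B\bigl(1+Y(t)\bigr)=p(t)X(t)^A\bigl(1+Y(t)^{-1}\bigr).
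\end{equation}
Raise the middle expression to the power $A$ and the last one to the power $B$, and divide. Since $AB=BA$, the powers of $X(t)$ cancel, and we get
\[\bigl(1+Y(t)\bigr)^A\bigl(1+Y(t)^{-1}\bigr)^{-B}=p(t)^B\bigl(X(t+1)X(t-1)\bigr)^{A-B}=Y(t+1)Y(t-1).\]
So $Y$ satisfies \eqref{eq:Y}; this is the usual passage from $T$-systems to $Y$-systems, cf.\ \cite[Proposition~3.9]{FZ4}. Passing from $p(0),p(1)$ to $Y(0),Y(1)$ is an invertible monomial change of variables. Hence $R$ is also the Laurent polynomial ring in $X(0),X(1),Y(0),Y(1)$, and $Y$ is the general solution of \eqref{eq:Y}.

The next proposition is an instance of the Laurent phenomenon of Fomin and Zelevinsky \cite{FZ1}. We include a direct proof, modeled on their coprimality argument.

\begin{proposition}\label{prop:laurent}
All entries of $X(t)$ lie in $R$, for every $t\geq0$.
\end{proposition}
\begin{proof}
The claim is clear for $t\leq2$. Let $t\geq3$. By induction and shifting time, each entry of $X(t)$ is a Laurent polynomial in $X(1),X(2),p(1),p(2)$, and also a Laurent polynomial in $X(3),X(4),p(3),p(4)$. The ring $R$ has unique factorization, and the entries of every $p(j)$ are units of $R$. Writing $\ord$ for the order of vanishing at an irreducible $q\in R$, it therefore suffices to show that for each $q$,
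\[\ord X(1)=\ord X(2)=0\qquad\text{or}\qquad \ord X(3)=\ord X(4)=0.\]

By \eqref{eq:two}, $X_v(2)$ is a unit times the irreducible element $1+Y_v(1)$. So the first alternative holds unless, up to a unit, $q=1+Y_v(1)$ for some $v$. Fix this $q$. Then $\ord X_u(2)=\delta_{uv}$, and \eqref{eq:Y} gives
\[Y_w(2)=\eta_w\,q^{A_{wv}-B_{wv}}\qquad(w\in V),\]
where $\eta_w$ is $Y_w(0)^{-1}$ times a function of $Y(1)$ of order zero. Because of the factors $Y_w(0)^{-1}$, the residues modulo $q$ of the $\eta_w$ $(w\in V)$ and the $Y_u(1)$ $(u\neq v)$ are algebraically independent.

The element $1+Y_w(2)$ equals $1+\eta_wq$ if $w$ is a red neighbor of $v$, equals $(q+\eta_w)/q$ if $w$ is a blue neighbor, and equals $1+\eta_w$ otherwise. Hence
\begin{equation}\label{eq:orders}
\ord\bigl(1+Y_w(2)\bigr)=-B_{wv},\qquad \ord\bigl(1+Y_w(2)^{-1}\bigr)=-A_{wv}.
\end{equation}
By \eqref{eq:two}, $\ord X_w(3)=B_{wv}-B_{wv}=0$.

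Now put $g=(1+Y(2))^A(1+Y(2)^{-1})^{-B}$, so that $1+Y(3)=(Y(1)+g)/Y(1)$. By \eqref{eq:orders}, $\ord g_u=(BA-AB)_{uv}=0$, and the residue of $g_u$ is a rational function of the residues of the $\eta_w$. For $u\neq v$, algebraic independence shows that $Y_u(1)+g_u$ has order $0$. For $u=v$,
\begin{align*}
Y_v(1)+g_v&=q-1+\prod_w(1+\eta_wq)^{A_{vw}}(1+\eta_w^{-1}q)^{-B_{vw}}\\
&\equiv q\Bigl(1+\sum_wA_{vw}\eta_w-\sum_wB_{vw}\eta_w^{-1}\Bigr)\pmod{q^2},
\end{align*}
which has order exactly $1$ for the same reason. Thus $\ord(1+Y(3))=\ord X(2)$, and \eqref{eq:two} gives $\ord X(4)=0$.
\end{proof}

\section{Admissible $ADE$ bigraphs have periodic $T$- and $Y$-systems}\label{sec:periodic}

Set $N=h+h'$, and let $\nu,\alpha,\beta$ be as in Lemma~\ref{lem:nu}.

\subsection{Linear dynamics}

\begin{lemma}\label{lem:linear}
There is a permutation matrix $\Pi$ with $\Pi^2=1$ and the following property. If vectors $\xi(0),\dots,\xi(N+1)\in\R^V$ satisfy
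\[\xi(t+1)+\xi(t-1)=\begin{cases}A\xi(t),&1\leq t\leq h,\\ B\xi(t),&h<t\leq N,\end{cases}\]
then $\xi(N)=\Pi\xi(0)$ and $\xi(N+1)=\Pi\xi(1)$.
\end{lemma}
\begin{proof}
The commuting symmetric matrices $A$ and $B$ have a common orthonormal eigenbasis. On a basis vector, their eigenvalues are $2\cos(m\pi/h)$ and $2\cos(m'\pi/h')$ for integers $0<m<h$ and $0<m'<h'$. For $0\leq t\leq h+1$, the corresponding coordinate of $\xi(t)$ is a linear combination of $\cos(m\pi t/h)$ and $\sin(m\pi t/h)$. So the first $h$ steps multiply the pair of initial coordinates by $(-1)^m$. Similarly, the next $h'$ steps multiply it by $(-1)^{m'}$.

Let $\Pi$ act on this basis vector by $(-1)^{m+m'}$. Then $\Pi$ is an orthogonal involution with the stated property. It has integer entries because the recurrence does, so it is a signed permutation matrix. Since it fixes the positive vector $\nu$, for which $m=m'=1$, all the signs are positive.
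\end{proof}

\subsection{Leading terms}

Assign weight $0$ to $X_v(0)$ and $X_v(1)$, weight $-\nu_v$ to $Y_v(0)$, and weight $\nu_v$ to $Y_v(1)$. For nonzero $f\in R$, let $\deg f$ be the largest weight of a term of $f$, and let $\overline f$ be the sum of the terms of that weight. Let $\deg^*f$ be the degree for the opposite weights, that is, minus the smallest weight of a term of $f$. The maps $\deg$ and $\deg^*$ turn products into sums, and $f\mapsto\overline f$ is multiplicative, so all three extend to nonzero rational functions. Note that
\begin{equation}\label{eq:lead}
\overline{1+f}=\overline f\quad\text{if }\deg f>0,\qquad \overline{1+f}=1\quad\text{if }\deg f<0.
\end{equation}

Let $a:\Z\to\R$ be the $N$-periodic sequence given by
\begin{align*}
a(t)&=\sin\tfrac{(2t-1)\pi}{2h}\Big/\sin\tfrac{\pi}{2h}&&(0\leq t\leq h+1),\\
a(h+t)&=-\sin\tfrac{(2t-1)\pi}{2h'}\Big/\sin\tfrac{\pi}{2h'}&&(0\leq t\leq h'+1).
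\end{align*}
These formulas are consistent, since they give $a(0)=a(h+1)=a(N)=-1$ and $a(1)=a(h)=a(N+1)=1$. We have $a(t)>0$ for $1\leq t\leq h$ and $a(t)<0$ for $h<t\leq N$. Therefore, for all $t$,
\begin{equation}\label{eq:scalar}
a(t+1)+a(t-1)=\begin{cases}\alpha\, a(t),&a(t)>0,\\ \beta\, a(t),&a(t)<0.\end{cases}
\end{equation}
(This piecewise-linear recurrence is studied for its own sake in \cite{LR}.)

\begin{lemma}\label{lem:leading}
For all $t\geq0$, we have $\deg Y(t)=a(t)\nu$ and $\deg^*Y(t)=a(t-h')\nu$. Moreover,
\begin{align*}
\overline Y(t+1)\overline Y(t-1)&=\overline Y(t)^A,&\overline X(t+1)\overline X(t-1)&=p(t)\overline X(t)^A&&(1\leq t\leq h),\\
\overline Y(t+1)\overline Y(t-1)&=\overline Y(t)^B,&\overline X(t+1)\overline X(t-1)&=\overline X(t)^B&&(h<t\leq N).
\end{align*}
\end{lemma}
\begin{proof}
The formula for $\deg Y(t)$ holds for $t=0,1$. Suppose it holds up to time $t$. Then all entries of $\deg Y(t)$ have the sign of $a(t)$. Take leading terms in \eqref{eq:Y} and \eqref{eq:two}, using \eqref{eq:lead}. We obtain the first row of identities if $a(t)>0$, and the second row if $a(t)<0$. Taking degrees in the identity for $\overline Y$ and comparing with \eqref{eq:scalar} gives $\deg Y(t+1)=a(t+1)\nu$.

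The same induction applies to the opposite weights, because $a(t-h')$ also solves \eqref{eq:scalar} and has initial values $a(-h')=a(h)=1$ and $a(1-h')=a(h+1)=-1$.
\end{proof}

\subsection{Newton polytopes of width zero}

Define $\wid f=\deg f+\deg^*f$. This function turns products into sums and vanishes on monomials. For a Laurent polynomial $f$, it is the largest weight minus the smallest, so $\wid f=0$ implies $f=\overline f$.

\begin{lemma}\label{lem:width}
We have $\wid X(N)=\wid X(N+1)=0$.
\end{lemma}
\begin{proof}
Put $\varphi(t)=a(t)$ for $1\leq t\leq h$, and $\varphi(t)=0$ for all other integers $t$. For $1\leq t\leq N$, Lemma~\ref{lem:leading} and \eqref{eq:lead} give
\[\deg\bigl(1+Y(t)\bigr)=\varphi(t)\nu,\qquad \deg^*\bigl(1+Y(t)\bigr)=\varphi(t-h')\nu.\]
By the first equality in \eqref{eq:two}, the vectors $d(t)=\wid X(t)$ satisfy $d(0)=d(1)=0$ and
\[d(t+1)+d(t-1)=Bd(t)+\bigl(\varphi(t)+\varphi(t-h')\bigr)\nu\qquad(1\leq t\leq N).\]
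Let $\theta=\pi/h'$. Since $B\nu=2\cos\theta\cdot\nu$, the solution of this linear recurrence is
\[d(t)=\frac{\nu}{\sin\theta}\sum_{s=1}^{t-1}\bigl(\varphi(s)+\varphi(s-h')\bigr)\sin\bigl((t-s)\theta\bigr)\qquad(0\leq t\leq N+1).\]
For $t\in\{N,N+1\}$ we may sum over $1\leq s\leq N$, because a term with $s=t$ vanishes. This range contains the supports of both $\varphi(s)$ and $\varphi(s-h')$. As $h'\theta=\pi$, we get
\[d(t)=\frac{\nu}{\sin\theta}\sum_{s=1}^{h}\varphi(s)\Bigl(\sin\bigl((t-s)\theta\bigr)+\sin\bigl((t-s)\theta-\pi\bigr)\Bigr)=0.\qedhere\]
\end{proof}

\begin{proposition}\label{prop:periodic}
All positive real solutions of \eqref{eq:T} and \eqref{eq:Y} satisfy
\[T(t+N)=T(t)^\Pi,\qquad Y(t+N)=Y(t)^\Pi\qquad(t\in\Z).\]
Consequently, the $T$-system and the $Y$-system of $Q$ are invariant under $t\mapsto t+2N$.
\end{proposition}
\begin{proof}
By Proposition~\ref{prop:laurent} and Lemma~\ref{lem:width}, $X(N)=\overline X(N)$. By the recurrences in Lemma~\ref{lem:leading}, the entries of $\overline X(t)$ and $\overline Y(t)$ are monomials for $0\leq t\leq N+1$. So the entries of $Y(N)=p(N)X(N)^{A-B}$ are monomials too, and $Y(N)=\overline Y(N)$.

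Now give the variables positive real values. By Lemma~\ref{lem:leading}, we may apply Lemma~\ref{lem:linear} to $\xi(t)=\log\overline Y(t)$, which yields $Y(N)=Y(0)^\Pi$. If $p(0)=p(1)=1$, then $p(t)=1$ for all $t$, and Lemma~\ref{lem:linear} also applies to $\xi(t)=\log\overline X(t)$. This yields $T(N)=T(0)^\Pi$.

A shift of a positive solution is again a positive solution, so the same relations hold at every time $t$. The last claim follows because $\Pi^2=1$ and rational functions that agree at all positive points are equal.
\end{proof}

This proves (1)$\Longrightarrow$(5), with the stated period for the $T$- and $Y$-systems.

\begin{example}
Let $Q$ be a single arrow from a white vertex $1$ to a black vertex $2$. Then $h=3$, $h'=2$, and $\nu=(1,1)$. Set $X(0)=X(1)=1$, and write $y=Y_1(1)$ and $z=Y_2(0)^{-1}$; both have weight $1$. The table lists $Y_2(0),Y_1(1),Y_2(2),\dots$ and $X_1(0),X_2(1),X_1(2),\dots$.
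\[\renewcommand{\arraystretch}{1.4}
\begin{array}{c|ccccccc}
t&0&1&2&3&4&5&6\\\hline
Y&\frac1z&y&z(1+y)&\frac{1+z+yz}{y}&\frac{1+z}{yz}&\frac1z&y\\
\deg Y&-1&1&2&1&-1&-1&1\\
\deg^*Y&1&-1&-1&1&2&1&-1\\\hline
X&1&1&1+y&1+z+yz&\frac{1+z}{y}&\frac1{yz}&\frac yz\\
\wid X&0&0&1&2&1&0&0
\end{array}\]
The width returns to zero at $t=N=5$, and $\Pi$ exchanges the two vertices.
\end{example}

\begin{remark}
Proposition~\ref{prop:periodic} contains Keller's theorem for pairs of $ADE$ Dynkin diagrams. It also shows that the shift by $h+h'$ acts by a permutation of order at most two, which for $T$-systems is due to Chin \cite{C2} in this generality.
\end{remark}

\section{Periodicity $\Longrightarrow$ tropical periodicity $\Longrightarrow$ admissibility}\label{sec:tropical}

We return to an arbitrary connected bipartite recurrent quiver $Q$. Let $\gamma=\max(\alpha,\beta)$, so that condition (1) is equivalent to $\gamma<2$ by Lemma~\ref{lem:nu}.

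\begin{proposition}\label{prop:tropical}
Every period of the $T$-system is a period of the tropical $T$-system for every $\lambda$. If the tropical $T$-system is periodic for every $\lambda$, then $\gamma<2$.
\end{proposition}
\begin{proof}
Substitute $x_v=e^{s\lambda_v}$ into the $T$-system and let $s\to+\infty$. We have $e^{sb+o(s)}+e^{sc+o(s)}=e^{s\max(b,c)+o(s)}$ for real $b,c$. Induction on $t$, in both directions, therefore gives $\Ttr_v(t)=\lim s^{-1}\log T_v(t)$. This proves the first claim.

Suppose $\gamma\geq2$. Define $b(0)=0$, $b(1)=1$, and $b(t+1)=\gamma b(t)-b(t-1)$. As long as $b(t)\geq0$, we have $b(t+1)-b(t)\geq b(t)-b(t-1)$. So $b$ is strictly increasing, and $b(t)\nu$ solves \eqref{eq:trop} for $t\geq1$. The tropical $T$-system with $\lambda_v=\e_v\nu_v$ is thus not periodic.
\end{proof}

This proves (5)$\Longrightarrow$(4)$\Longrightarrow$(1). Together with Proposition~\ref{prop:periodic}, it also gives the period $2(h+h')$ of the tropical $T$-system.

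\section{Admissibility $\Longleftrightarrow$ fixed point $\Longleftrightarrow$ strictly subadditive labeling}\label{sec:fixed}

The first two steps of the next proof follow \cite[Section~4]{GP}, with monotone iteration in place of Brouwer's theorem.

\begin{proposition}\label{prop:fixed}
We have \textup{(1)}$\Longrightarrow$\textup{(3)}$\Longrightarrow$\textup{(2)}$\Longrightarrow$\textup{(1)}.
\end{proposition}
\begin{proof}
Suppose $\gamma<2$. The map $Z(\rho)=\sqrt{\rho^A+\rho^B}$ on $\R_{\geq1}^V$ is continuous and order preserving, and $Z(1)=\sqrt2$. For large $s$,
\[Z(e^{s\nu})\leq\sqrt2\,e^{s\gamma\nu/2}\leq e^{s\nu}.\]
So the iterates $Z^k(1)$ increase and stay below $e^{s\nu}$. Their limit is a fixed point with all entries at least $\sqrt2$.

If $\rho$ is a fixed point, then $\rho^2>\rho^A$ and $\rho^2>\rho^B$, so $\log\rho$ is a strictly subadditive labeling.

If $\mu$ is a strictly subadditive labeling, then $2\langle\nu,\mu\rangle>\langle\nu,A\mu\rangle=\alpha\langle\nu,\mu\rangle$ and $\langle\nu,\mu\rangle>0$. Hence $\alpha<2$, and in the same way $\beta<2$.
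\end{proof}

Theorem~\ref{thm:main} now follows from Lemma~\ref{lem:nu} and Propositions~\ref{prop:periodic}, \ref{prop:tropical}, and~\ref{prop:fixed}.

\begin{thebibliography}{99}

\bibitem{BH} A.~E. Brouwer and W.~H. Haemers, \emph{Spectra of graphs}, Universitext, Springer, 2012.

\bibitem{C1} A.~Chin, Classification of Zamolodchikov periodic cluster algebras, arXiv:2510.18031.

\bibitem{C2} A.~Chin, Half-periodicity of Zamolodchikov periodic cluster algebras, arXiv:2602.15140.

\bibitem{FZ1} S.~Fomin and A.~Zelevinsky, Cluster algebras I: Foundations, \emph{J. Amer. Math. Soc.} 15 (2002), 497--529.

\bibitem{FZy} S.~Fomin and A.~Zelevinsky, $Y$-systems and generalized associahedra, \emph{Ann. of Math.} 158 (2003), 977--1018.

\bibitem{FZ4} S.~Fomin and A.~Zelevinsky, Cluster algebras IV: Coefficients, \emph{Compos. Math.} 143 (2007), 112--164.

\bibitem{GP} P.~Galashin and P.~Pylyavskyy, The classification of Zamolodchikov periodic quivers, \emph{Amer. J. Math.} 141 (2019), 447--484; arXiv:1603.03942.

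\bibitem{GHJ} F.~M. Goodman, P.~de~la Harpe, and V.~F.~R. Jones, \emph{Coxeter graphs and towers of algebras}, MSRI Publications 14, Springer, 1989.

\bibitem{IIKKN} R.~Inoue, O.~Iyama, B.~Keller, A.~Kuniba, and T.~Nakanishi, Periodicities of T-systems and Y-systems, dilogarithm identities, and cluster algebras I: Type $B_r$, \emph{Publ. Res. Inst. Math. Sci.} 49 (2013), 1--42.

\bibitem{K} B.~Keller, The periodicity conjecture for pairs of Dynkin diagrams, \emph{Ann. of Math.} 177 (2013), 111--170.

\bibitem{LR} J.~C. Lagarias and E.~Rains, Dynamics of a family of piecewise-linear area-preserving plane maps I. Rational rotation numbers, arXiv:math/0301294.

\bibitem{M} Y.~Mizuno, Periodic $Y$-systems and Nahm sums: the rank 2 case, arXiv:2301.13239.

\bibitem{N1} T.~Nakanishi, Dilogarithm identities for conformal field theories and cluster algebras: simply laced case, \emph{Nagoya Math. J.} 202 (2011), 23--43.

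\bibitem{N2} T.~Nakanishi, Synchronicity phenomenon in cluster patterns, arXiv:1906.12036.

\bibitem{RTV} F.~Ravanini, R.~Tateo, and A.~Valleriani, Dynkin TBA's, \emph{Internat. J. Modern Phys. A} 8 (1993), 1707--1727.

\bibitem{S} J.~R. Stembridge, Admissible $W$-graphs and commuting Cartan matrices, \emph{Adv. in Appl. Math.} 44 (2010), 203--224.

\bibitem{Sz} A.~Szenes, Periodicity of Y-systems and flat connections, \emph{Lett. Math. Phys.} 89 (2009), 217--230.

\bibitem{Vo} A.~Yu. Volkov, On the periodicity conjecture for Y-systems, \emph{Comm. Math. Phys.} 276 (2007), 509--517.

\bibitem{Z} Al.~B. Zamolodchikov, On the thermodynamic Bethe ansatz equations for reflectionless $ADE$ scattering theories, \emph{Phys. Lett. B} 253 (1991), 391--394.

\end{thebibliography}

\end{document}
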